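\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\FX}{\F\langle X\rangle}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\VNP}{\mathrm{VNP}}
\newcommand{\vpnc}{\mathrm{VP}_{nc}}
\newcommand{\vnpnc}{\mathrm{VNP}_{nc}}
\newcommand{\vsk}{\mathrm{VSKEW}_{nc}}
\newcommand{\abp}{\le_{abp}}
\newcommand{\PAL}{\mathrm{PAL}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}

\title{Dyck Polynomials and Noncommutative Circuits:\\
A Short Completeness Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short, self-contained proofs of two completeness theorems of
Arvind, Joglekar and Raja for noncommutative arithmetic circuits.
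\begin{itemize}
\item Over every field, the Dyck polynomials on two bracket types are
  $\vpnc$-complete under $\abp$ reductions. We read four matrices off
  the circuit and verify the reduction with one matrix identity. The
  proof needs no automaton, no analysis of paths, and no encoding of
  many bracket types by two.
\item The same calculation, applied to diagonal matrices, shows that
  the palindrome polynomials are $\vsk$-complete.
\end{itemize}
\end{abstract}

\section{Introduction}

Complete problems have organized algebraic complexity ever since
Valiant \cite{Val79} introduced the classes $\VP$ and $\VNP$ and placed
the permanent at the top of the latter. For noncommuting variables,
Nisan \cite{N91} proved exponential lower bounds for algebraic
branching programs. Hrube\v{s}, Wigderson and Yehudayoff \cite{HWY10b}
later studied the classes $\vpnc$ and $\vnpnc$, and showed that the
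permanent remains complete for $\vnpnc$.

A natural complete family for $\vpnc$ was found by Arvind, Joglekar and
Raja \cite{AJR15}: the sum of all balanced strings of a given length
over two types of brackets. Their argument arithmetizes the
Chomsky--Sch\"utzenberger theorem \cite{CS63}. It rewrites the circuit
over polynomially many bracket types, adds further types for padding,
builds a layered substitution automaton, and finally encodes all the
types by two.

This paper gives a more direct proof. The generating series of the Dyck
polynomials is the unique solution of a quadratic equation. To evaluate
it on given matrices, we can therefore guess the answer and check that
equation. Our guess is a block diagonal matrix with one block, of size
at most three, for each gate of the circuit.

\subsection{Main results of the paper}

We first recall the two classes involved.

\begin{definition}
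A \emph{p-family} over a field $\F$ is a sequence $(f_n)$ of
noncommutative polynomials whose degrees and numbers of variables grow
at most polynomially in $n$. It lies in $\vpnc$ if it has circuits of
polynomial size, and in $\vsk$ if it has skew circuits of polynomial
size.
\end{definition}

We reprove the following results of \cite{AJR15}. Neither the
polynomials nor their circuits are assumed to be homogeneous.

\begin{enumerate}
\item For every $k\ge 2$, the Dyck family $D_k$ is $\vpnc$-complete
  under $\abp$ reductions (Theorem~\ref{thm:dyck}). This is the main
  theorem.
\item The palindrome family $\PAL$ is $\vsk$-complete under $\abp$
  reductions (Theorem~\ref{thm:pal}).
\end{enumerate}

Two other works are close to ours. Mengel \cite[Section 3.2]{Men13}
simulates commutative circuits by branching programs with a stack,
using an entry and an exit vertex for each gate and a middle vertex for
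each product gate. Komarath, Sarma and Sunil \cite{KSS16}, simplifying
a result of Ullman and Van Gelder \cite{UvG88}, use similar gadgets for
Boolean circuits to show that Dyck reachability is P-complete. They
observe that at fan-out two, the two bracket types can name the two
wires leaving a gate. Our matrices are weighted adjacency matrices of
such gadgets, and we use that observation too. Both papers verify their
gadgets by an induction on walks, and in the arithmetic case the
induction must also keep track of lengths.

What we add is the algebraic verification, which replaces all reasoning
about walks, and a single loop at the output, which replaces the
equalizing of their lengths. The quadratic equation itself is
classical. Its matrix form is familiar from free probability
\cite{HRS07}, but we use no result about it. Table~\ref{tab} compares
the three arithmetic arguments.

\begin{table}[!htbp]
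\centering\small
\begin{tabular}{|p{2.3cm}|p{3.9cm}|p{3.9cm}|p{3.1cm}|}
\hline
\textbf{Task} & \cite{AJR15} & \cite{Men13} (commutative) &
\textbf{This paper}\\
\hline\hline
Two bracket types & many types, then an encoding &
one symbol per wire, then an encoding & fan-out two, as in
\cite{KSS16}\\
\hline
Exact length & a padding prefix over new bracket types &
a padding path at each sum gate & one loop\\
\hline
Correctness & runs of a layered substitution automaton &
induction on walks and their lengths & one matrix identity\\
\hline
\end{tabular}
\caption{Comparison of the proofs}\label{tab}
\end{table}

\section{Preliminaries}

A \emph{circuit} over $\FX$ is a directed acyclic graph with a
designated output. We call its nodes \emph{gates} and its edges
\emph{wires}, and we allow parallel wires. Each leaf has a label in
$X\cup\F$. Every other gate is a sum $h+h'$ or an ordered product
$h\times h'$, and has two incoming wires. The circuit is \emph{skew} if
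each product gate has a leaf as a child. Its \emph{size} is the number
of gates.

The \emph{depth} $\delta(g)$ of a gate is the length of a longest path
from a leaf to $g$. The \emph{formal degree} $r(g)$ is $0$ at a scalar
leaf, $1$ at a variable leaf, $\max(r(h),r(h'))$ at a sum, and
$r(h)+r(h')$ at a product. We write $\e_{u,v}$ for the matrix with a
$1$ in position $(u,v)$ and zeros elsewhere.

\subsection{Polynomials}

\noindent\textbf{Dyck Polynomials:}
For $1\le c\le k$, let the variables $a_c$ and $b_c$ stand for the
opening and closing bracket of type $c$. The polynomial $D_{k,m}$ is
the sum of the balanced strings of length $2m$, and $D_k=(D_{k,m})_m$.
A nonempty balanced string factors uniquely as $a_c\,u\,b_c\,v$ with
$u$ and $v$ balanced. Hence
\begin{equation}\label{eq:dyck}
D_{k,0}=1,\qquad
D_{k,m}=\sum_{c=1}^{k}\ \sum_{i+j=m-1}a_c\,D_{k,i}\,b_c\,D_{k,j}
\quad(m\ge1).
\end{equation}
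This recurrence is a circuit of size $O(km^2)$, so $D_k\in\vpnc$.

\medskip
\noindent\textbf{Palindrome Polynomials:}
The polynomial $\PAL_m$ is the sum of the palindromes of length $2m$
over $\{y_1,y_2\}$. The recurrence
$\PAL_m=y_1\PAL_{m-1}y_1+y_2\PAL_{m-1}y_2$ shows that
$\PAL=(\PAL_m)_m$ lies in $\vsk$.

\section{The Reducibility}

\begin{definition}[\cite{AJR15}]
Let $f=(f_n)$ and $g=(g_n)$ be p-families, with $f_n$ in the variables
$X_n$. We write $f\abp g$ if, for some polynomials $p$ and $q$ and
every $n$, one can substitute $q(n)\times q(n)$ matrices with entries
in $X_n\cup\F$ for the variables of $g_{p(n)}$ so that the top right
entry of the result is $f_n$.
\end{definition}

We may permute the indices of the matrices and add zero rows and
columns. It is therefore enough to obtain $f_n$ in some off-diagonal
entry, using matrices of polynomially bounded dimension.

\section{$D_2$ is $\vpnc$-complete}

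We now prove the main theorem. The first step of the proof is textbook
preparation of the circuit, and the second arranges for a single length
$2m$ to suffice. The reduction is defined in the third step and checked
in the fourth.

\begin{theorem}\label{thm:dyck}
Over every field $\F$ and for every $k\ge2$, the family $D_k$ is
$\vpnc$-complete under $\abp$ reductions.

More precisely, let $f\in\FX$ have a circuit of size $s$ and degree at
most $d$, where $d\ge1$. Then there are an integer $N=O(sd^2)$ and
matrices $A_1,B_1,A_2,B_2$ over $X\cup\F$, of dimension at most $3N+2$,
such that $f$ is an off-diagonal entry of $D_{2,m}(A_1,B_1,A_2,B_2)$
for every $m>2dN$.
\end{theorem}

\begin{proof}
We have seen that $D_k\in\vpnc$. The second statement gives the
hardness of $D_2$, and for $k>2$ we substitute zero matrices for the
extra brackets. It remains to prove the second statement.

\begin{enumerate}
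\item \textbf{Preparing the circuit.}
Homogenize as usual \cite{Str73,HWY10a}: for each gate $g$ and
$0\le j\le d$, compute its degree-$j$ part $g_j$ by
\[
(h+h')_j=h_j+h'_j,\qquad (hh')_j=\sum_{i=0}^{j}h_i\,h'_{j-i},
\]
and output $f_0+\dots+f_d$. By induction the gate for $g_j$ has formal
degree at most $j$, so the output has formal degree at most $d$.

If a gate $h$ has more than two outgoing wires, extend it to a chain
$h,\ h+0,\ (h+0)+0,\dots$, with a new leaf $0$ each time, and start
each of those wires at a different member of the chain. Then turn every
gate of formal degree $0$ into a leaf labeled by the scalar it
computes, and delete the gates that do not lead to the output.

These changes preserve formal degrees. The resulting circuit computes
$f$ and has $N=O(sd^2)$ gates. Every gate has at most two outgoing
wires, the output has none, and $r(g)\ge1$ unless $g$ is a leaf.

\item \textbf{Counting wires.}
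Let $t$ be a new variable that commutes with everything. Evaluate the
circuit again, letting each wire multiply by $t$:
\begin{equation}\label{eq:hat}
\hat g=
\begin{cases}
z & \text{if $g$ is a leaf labeled $z$,}\\
t\hat h+t\hat h' & \text{if } g=h+h',\\
(t\hat h)(t\hat h') & \text{if } g=h\times h'.
\end{cases}
\end{equation}
We have $\deg_t\hat g\le 2r(g)\delta(g)$. This is clear at a leaf. At
any other gate, induction gives
$\deg_t\hat g\le 2+2r(g)(\delta(g)-1)$, and $r(g)\ge1$. So the value
$\hat f$ at the output has degree at most $2dN$ in $t$, and it equals
$f$ at $t=1$.

Now add a sum gate $o$ with one wire from the output and one wire from
$o$ itself, and set
\[
\hat o=(t+t^2+t^3+\cdots)\,\hat f\ \in\ \FX[[t]].
\]
Then $\hat o=t\hat f+t\hat o$, so \eqref{eq:hat} holds at $o$ as well.
For $m>2dN$, the coefficient of $t^m$ in $\hat o$ is the sum of all the
coefficients of $\hat f$, which is $f$.

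\item \textbf{The matrices.}
Let $W$ be the block diagonal matrix with one block for each gate $g$,
including $o$. The blocks for a leaf, a sum $h+h'$ and a product
$h\times h'$ are, respectively,
\[
\begin{pmatrix}0\end{pmatrix},\qquad
\begin{pmatrix}0&t\hat h+t\hat h'\\0&0\end{pmatrix},\qquad
\begin{pmatrix}0&t\hat h&0\\0&0&t\hat h'\\0&0&0\end{pmatrix}.
\]
Thus each wire $w$, leaving a gate $h_w$, contributes the term
$t\hat h_w$ to one position $(u_w,v_w)$ of $W$. That is,
$W=t\sum_w\hat h_w\,\e_{u_w,v_w}$.

Let $g^-$ and $g^+$ be the first and last index of the block of $g$.
Let $\lambda_g$ be the label of $g$ if $g$ is a leaf, and $1$
otherwise. Color the wires $1$ and $2$ so that wires leaving the same
gate get different colors. For $c=1,2$, define
\[
A_c=\sum_{w\text{ of color }c}\lambda_{h_w}\,\e_{u_w,\,h_w^-},
\qquad
B_c=\sum_{w\text{ of color }c}\e_{h_w^+,\,v_w}.
\]
Distinct wires of color $c$ leave distinct gates. So the terms of $A_c$
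lie in distinct columns, those of $B_c$ lie in distinct rows, and all
entries belong to $X\cup\F$.

\item \textbf{The identity.}
Put $E=I+W+W^2$. Since $W^3=0$, we have $E=I+WE$. The matrix $E$ is
block diagonal, and the three kinds of block have top right entries
$1$, $t\hat h+t\hat h'$ and $(t\hat h)(t\hat h')$. By \eqref{eq:hat},
this says that $\lambda_g\,E[g^-,g^+]=\hat g$ for every gate $g$. Hence
\[
A_cEB_c
=\sum_{w,w'\text{ of color }c}
   \lambda_{h_w}\,E[h_w^-,h_{w'}^+]\;\e_{u_w,v_{w'}}
=\sum_{w\text{ of color }c}\hat h_w\,\e_{u_w,v_w},
\]
because for $w\ne w'$ the indices $h_w^-$ and $h_{w'}^+$ lie in
different blocks. Adding the two colors gives $t(A_1EB_1+A_2EB_2)=W$,
and therefore
\begin{equation}\label{eq:main}
E=I+t\,(A_1EB_1+A_2EB_2)\,E.
\end{equation}
Write $E=\sum_m E_mt^m$ and compare coefficients in \eqref{eq:main}:
\[
E_0=I,\qquad
E_m=\sum_{c=1}^{2}\ \sum_{i+j=m-1}A_c\,E_i\,B_c\,E_j\quad(m\ge1).
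\]
This is the recurrence \eqref{eq:dyck}, so
$E_m=D_{2,m}(A_1,B_1,A_2,B_2)$ for all $m$. Its $(o^-,o^+)$ entry is
the coefficient of $t^m$ in $\hat o$, which is $f$ when $m>2dN$.
\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
Informally, $A_c$ calls a gate along its outgoing wire of color $c$,
and $B_c$ returns along that wire. The gate and the color determine the
caller, so one bit is enough for a return address. The loop at $o$
surrounds a finished computation with as many extra bracket pairs as
are needed to reach length $2m$.
\end{remark}

\section{$\PAL$ is $\vsk$-complete}

For skew circuits the blocks shrink to size one, and neither
homogenization nor the variable $t$ is needed.

\begin{theorem}\label{thm:pal}
Over every field, $\PAL$ is $\vsk$-complete under $\abp$ reductions.
\end{theorem}

\begin{proof}
We have seen that $\PAL\in\vsk$. Let $f$ have a skew circuit of size
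$s$.

\begin{enumerate}
\item \textbf{Preparing the circuit.}
Add a gate $\one$ with value $1$. Every other gate is then a sum of at
most two terms $\alpha h\beta$, where $h$ is an earlier gate and
$\alpha,\beta\in X\cup\F$. Indeed, a leaf labeled $z$ is
$z\cdot\one\cdot1$, a sum is $1\cdot h\cdot1+1\cdot h'\cdot1$, and a
skew product is $z\cdot h\cdot1$ or $1\cdot h\cdot z$. From now on,
regard these terms as the wires.

Insert chains of copies $1\cdot h\cdot1$ so that each gate has at most
two outgoing wires and $\one$ has only one. Then give $\one$ the loop
$\one=1\cdot\one\cdot1$. There are $N=O(s)$ gates. Number them
$0,\dots,N-1$ in topological order, starting with $\one$, and color the
wires as before.

\item \textbf{The matrices.}
For each wire $\alpha h\beta$ of color $c$ entering $g$, set
$A_c[g,h]=\alpha$ and $B_c[h,g]=\beta$. All other entries are zero. Let
\[
P_0=I,\qquad P_m=A_1P_{m-1}B_1+A_2P_{m-1}B_2.
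\]
At most one wire of each color leaves a gate. By induction, $P_m$ is
therefore diagonal, and $P_m[g,g]=\sum\alpha\,P_{m-1}[h,h]\,\beta$,
where the sum is over the wires entering $g$. So $P_m[\one,\one]=1$ for
all $m$. By induction on $g$, the entry $P_m[g,g]$ is the polynomial
computed at $g$ whenever $m\ge g$. In particular, $f$ is an entry of
$P_m$ for every $m\ge N$.

\item \textbf{The substitution.}
Fix $m\ge N$. Let $M_c$ be the $(2m+1)\times(2m+1)$ block matrix whose
superdiagonal consists of $m$ copies of $A_c$ followed by $m$ copies of
$B_c$, with all other blocks zero. The top right block of
$\PAL_m(M_1,M_2)$ is
\[
\sum_{c_1,\dots,c_m\in\{1,2\}}
A_{c_1}\cdots A_{c_m}B_{c_m}\cdots B_{c_1}=P_m .
\]
Hence $f$ is an off-diagonal entry of $\PAL_m(M_1,M_2)$, and the
matrices have dimension $(2m+1)N$. \qedhere
\end{enumerate}
\end{proof}

\end{document}
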